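\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\sd}{\mathbin{\ominus}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{A short proof that the ring of integers of a number field is universally definable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 11R52}
\keywords{Hilbert's tenth problem, Diophantine set, quaternion algebra, commutator, Hilbert reciprocity}

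\begin{document}

\begin{abstract}
We give a short proof of Park's theorem that the non-integers of a number field form a Diophantine set. One equation, involving the norm of a commutator, expresses that a quaternion algebra ramifies only at poles of a given element. Two copies of this equation, together with Hilbert reciprocity, detect the non-integers. The proof uses only weak approximation and textbook facts about quaternion algebras, and it has no exceptional primes.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Davis, Putnam, Robinson and Matiyasevich, no algorithm can tell which polynomial equations are solvable in $\Z$. Attempts to carry this negative solution of Hilbert's tenth problem over to a number field $K$ lead one to study the \textit{Diophantine} subsets of $K$, that is, the projections to one coordinate of zero sets of polynomials over $K$. They also raise the following question about the ring of integers $\calO_K$.

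\begin{question}
Which kinds of first-order formula can define $\calO_K$ in $K$?
\end{question}

Robinson \cite{Rob49} gave the first definition of $\Z$ in $\Q$, and Poonen \cite{Poo09} found an $\forall\exists$-definition of $\calO_K$ in $K$. Koenigsmann \cite{Koe16} showed that universal quantifiers suffice when $K=\Q$, and Park \cite{Par13} extended this to all number fields. Our purpose is to give a simpler proof of her theorem.

\begin{thm}[Park]
\label{T: park}
For every number field $K$, the set $K\setminus\calO_K$ is Diophantine in $K$. Equivalently, there is a polynomial $F$ over $K$ such that
$$\calO_K=\{t\in K \mid \forall x_1,\dots,x_n\in K,\ F(t,x_1,\dots,x_n)\neq 0\}.$$
\end{thm}

Park sorts the primes by their Artin symbols in a biquadratic extension, and uses ray class groups, the Chebotarev density theorem and a theorem of Tate on prescribing Hilbert symbols. Daans \cite{Daa21, Daa24} replaced these tools by the classification of quaternion algebras, and his proofs are the simplest earlier ones that we know. Hu \cite{Hu26}, \S8.1, has recently given another. Both authors treat, more generally, the $S$-integers of global fields. With further work, Sun \cite{Sun26a, Sun26b} has lowered the number of unknowns to seven and then to four; we do not try to keep this number small. The theorem also follows from Matiyasevich's once $\Z$ is known to be Diophantine in $K$, but that is a much deeper statement; see the preprints \cite{BB26, HTP26}.

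The proofs of Park, Daans and Hu have three steps in common.
\begin{itemize}
\item[(1)] The ring of elements integral at the ramified places of a quaternion algebra is defined by sums of traces. This is Poonen's theorem, and it rests on an additive lemma about finite fields.
\item[(2)] One passes from this ring to its maximal ideals, using Koenigsmann's formulas for Jacobson radicals or, in \cite{Daa24}, an auxiliary rational function.
\item[(3)] Local conditions at a fixed finite set of places are shown to be Diophantine, and are imposed so that reciprocity forces ramification somewhere else. The fixed places are then handled separately.
\end{itemize}

We replace (1) and (2) by the single equation \eqref{E: key}, which is solvable exactly when every ramified place of the algebra is a pole of $t$. It works because a quaternion division algebra over a $p$-adic field has a commutative residue field, so that commutators supply elements of the maximal ideal. The same equation does the work of (3). We write a fixed algebra, ramified at one place above $2$ and one above $3$, as the sum in the Brauer group of two algebras. These are allowed to ramify only at the poles of $t/2$ and of $t/3$ respectively, where in each case $t$ may be replaced by $t+1$. If $t$ were integral, each of the two would ramify at exactly one place, which is impossible.

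Several ideas here come from earlier work. Quaternion algebras were used to define integrality by Eisentr\"ager \cite{Eis05} and Poonen. Forcing a ramified prime by reciprocity is Koenigsmann's idea, and choosing the witnesses by the classification theorem is Daans's. For a \textit{fixed} algebra and a fixed uniformizer, Daans \cite{Daa24}, Lemma 4.1, tests integrality by the irreducibility of a quadratic polynomial very like ours, a technique he traces to Robinson. The use of two algebras whose Brauer classes have a fixed difference is the ``ramification matching'' of \cite{Hu26}, \S6.2, where it is combined with steps (1)--(3). What we believe to be new is the commutator equation, which lets the algebra vary, and the observation that dividing by $2$ and $3$ makes all further local conditions unnecessary.

Section 2 lists the standard facts that we use, none of which concerns definability. Sections 3 and 4 contain the proof.

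\section{Background: Quaternion Algebras over Number Fields}

Fix a number field $K$. We identify a finite place $v$ with its valuation, normalized to have value group $\Z$, and write $\F_v$ for its residue field. The completion at any place $v$ is $K_v$.

\begin{notation}
Let $t\in K$ and $a,b\in K^\times$.
\begin{itemize}
\item $P(t):=\{v \text{ finite}\mid v(t)<0\}$ is the set of \textit{poles} of $t$. It is empty exactly when $t\in\calO_K$.
\item $H_{a,b}$ is the quaternion algebra with $K$-basis $1,i,j,ij$, where $i^2=a$, $j^2=b$ and $ij=-ji$.
\item An element $x=x_0+x_1i+x_2j+x_3ij$ has conjugate $\bar x=2x_0-x$, trace $\Tr(x)=x+\bar x=2x_0$, and norm
$$\Nm(x)=x\bar x=x_0^2-ax_1^2-bx_2^2+abx_3^2.$$
The norm is multiplicative, and $\Nm(\bar x)=\Nm(x)$.
\item For a quaternion algebra $H$ over $K$, $\Delta(H)$ is the set of \textit{ramified} places: those $v$, finite or infinite, for which $H_v:=H\otimes_K K_v$ is a division algebra. We put $\Delta_{a,b}:=\Delta(H_{a,b})$.
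\item $A\sd B$ is the symmetric difference of the sets $A$ and $B$.
\end{itemize}
\end{notation}

\begin{thm}[Local structure]
\label{T: local}
Let $v\in\Delta(H)$.
\begin{itemize}
\item[(a)] If $v$ is infinite, then $v$ is real and $\Nm$ is positive definite on $H_v$.
\item[(b)] If $v$ is finite, then $w_v:=v\circ\Nm$ is a valuation on $H_v$, and its residue ring $\{w_v\geq 0\}/\{w_v>0\}$ is a commutative field.
\item[(c)] If $v$ is finite, then $H_v$ contains the unramified quadratic extension $L$ of $K_v$, and an element $\Pi$ with $\Tr(\Pi)=0$, $w_v(\Pi)=1$ and $\Pi x=\bar x\Pi$ for all $x\in L$.
\end{itemize}
\end{thm}

Part (a) describes Hamilton's quaternions. For (b) and (c), see \cite{Voi21}, \S13.3.

\begin{thm}[Global structure]
\label{T: global}
\hfill
\begin{itemize}
\item[(a)] The map $H\mapsto\Delta(H)$ is a bijection from the isomorphism classes of quaternion algebras over $K$ to the finite sets of noncomplex places of even cardinality.
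\item[(b)] If $X^2-mX+n\in K[X]$ is irreducible over $K_v$ for all $v\in\Delta(H)$, then $H$ has an element of trace $m$ and norm $n$.
\item[(c)] If $a\in K^\times$ is a nonsquare in $K_v$ for all $v\in\Delta(H)$, then $H\cong H_{a,b}$ for some $b\in K^\times$.
\item[(d)] $\Delta_{a,bc}=\Delta_{a,b}\sd\Delta_{a,c}$ for all $a,b,c\in K^\times$.
\end{itemize}
\end{thm}

Part (a) is \cite{Voi21}, Main Theorem 14.6.1; the evenness is Hilbert reciprocity. Part (b) is the local-global principle for embedding quadratic fields, \cite{Voi21}, Proposition 14.6.7. (If $\Delta(H)=\emptyset$, then $H\cong M_2(K)$ and one takes a companion matrix.) Part (c) follows from (b): take $i$ of trace $0$ and norm $-a$, and take for $j$ an element of trace $0$ and nonzero norm that is orthogonal to $i$ for the norm form. Part (d) is the bimultiplicativity of the Hilbert symbol, \cite{Voi21}, \S12.4.

\section{An Equation Confining Ramification to Poles}

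If $\pi$ is a uniformizer at $v$, then $X^2-X-t^2\pi$ is irreducible over $K_v$ exactly when $v$ is a pole of $t$. To apply this test at all the ramified places of a variable algebra, we let the algebra itself supply $\pi$, as the norm of a commutator.

\begin{prop}
\label{P: key}
Let $H$ be a quaternion algebra over $K$, and let $t\in K$. Then $\Delta(H)\subseteq P(t)$ if and only if there are $\alpha,\beta,\gamma\in H$, each of trace $1$, such that
\begin{equation}
\label{E: key}
\Nm(\alpha\beta)^2\Nm(\gamma)+t^2\Nm(\alpha\beta-\beta\alpha)=0.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\alpha,\beta,\gamma$ exist, and let $v\in\Delta(H)$. The three elements are nonzero, hence invertible in $H_v$. Put $\delta=\alpha^{-1}\beta^{-1}-\beta^{-1}\alpha^{-1}$. Since $\alpha\beta-\beta\alpha=(\beta\alpha)\,\delta\,(\alpha\beta)$, equation \eqref{E: key} says that
$$\Nm(\gamma)=-t^2\Nm(\delta).$$
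Both sides are nonzero, so $v$ is finite by Theorem \ref{T: local}(a). Every $x\in H_v$ of trace $1$ satisfies
$$w_v(x)=\min\{w_v(x),w_v(\bar x)\}\leq w_v(x+\bar x)=0.$$
Thus $w_v(\gamma)\leq 0$, while $\alpha^{-1}$ and $\beta^{-1}$ lie in the valuation ring of $w_v$. Their residues commute by Theorem \ref{T: local}(b), so $w_v(\delta)>0$. Hence $2v(t)=w_v(\gamma)-w_v(\delta)<0$, and $v\in P(t)$.

Conversely, suppose that $\Delta(H)\subseteq P(t)$. If $\Delta(H)=\emptyset$, then $H\cong M_2(K)$, and we take $\alpha=\beta=\gamma=\operatorname{diag}(1,0)$. Otherwise, we first look for $\alpha,\beta$ of trace $1$ such that
\begin{equation}
\label{E: choice}
w_v(\alpha)=w_v(\beta)=0 \quad\text{and}\quad w_v(\alpha\beta-\beta\alpha)=1
\end{equation}
for all $v\in\Delta(H)$.

Fix one such $v$, and let $L$ and $\Pi$ be as in Theorem \ref{T: local}(c). The map $x\mapsto x^2-x$ on $\F_v$ is not injective, so it is not surjective. Hence there is $c\in\calO_K$ for which $X^2-X-c$ is irreducible over $\F_v$. A root $\omega\in L$ of this polynomial has trace $1$. Both $\omega$ and $\omega-\bar\omega$ are units, because the roots of the reduced polynomial are nonzero and distinct. As
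$$\omega(\omega+\Pi)-(\omega+\Pi)\omega=(\omega-\bar\omega)\Pi,$$
the trace-$1$ elements $\omega$ and $\omega+\Pi$ satisfy \eqref{E: choice} in $H_v$. Now the conditions \eqref{E: choice} are open, and the elements of trace $1$ are those of the form $\frac12+x_1i+x_2j+x_3ij$. So weak approximation, applied to these coordinates, gives $\alpha,\beta\in H$ of trace $1$ satisfying \eqref{E: choice} at every $v\in\Delta(H)$.

Put $n=-t^2\Nm(\alpha\beta-\beta\alpha)/\Nm(\alpha\beta)^2$. For $v\in\Delta(H)$, the integer $v(n)=2v(t)+1$ is negative and odd. For $x\in K_v$, on the other hand, $v(x^2-x)$ is either nonnegative or equal to $2v(x)$. Therefore $X^2-X+n$ has no root in $K_v$. By Theorem \ref{T: global}(b), some $\gamma\in H$ has trace $1$ and norm $n$, and this gives \eqref{E: key}.
\end{proof}

\section{Proof of the main theorem}

Fix a place $v_2$ of $K$ above $2$ and a place $v_3$ above $3$. By Theorem \ref{T: global}(a), there is a quaternion algebra $D=H_{r,s}$ with $\Delta(D)=\{v_2,v_3\}$. For $K=\Q$, one can take $D=H_{-1,3}$.

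\begin{thm}
\label{T: main}
An element $t\in K$ lies outside $\calO_K$ if and only if there are $a,b_2,b_3\in K^\times$ and $e_2,e_3\in\{0,1\}$ such that
\begin{equation}
\label{E: main}
H_{a,b_2b_3}\cong D,\qquad
\Delta_{a,b_2}\subseteq P\Bigl(\frac{t+e_2}{2}\Bigr),\qquad
\Delta_{a,b_3}\subseteq P\Bigl(\frac{t+e_3}{3}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
Suppose that \eqref{E: main} holds and $t\in\calO_K$. Then $\Delta_{a,b_2}$ consists of places above $2$, and $\Delta_{a,b_3}$ of places above $3$. By Theorem \ref{T: global}(d), their symmetric difference is $\{v_2,v_3\}$. Hence $\Delta_{a,b_2}=\{v_2\}$ has odd cardinality, contradicting Theorem \ref{T: global}(a).

Conversely, let $v$ be a pole of $t$, possibly equal to $v_2$ or $v_3$. Choose $a\in K^\times$ of valuation $1$ at each of $v,v_2,v_3$, and let $\ell\in\{2,3\}$. The set $\{v\}\sd\{v_\ell\}$ has zero or two elements, and $a$ is a nonsquare at each of them. By Theorem \ref{T: global}(a) and (c), there is $b_\ell\in K^\times$ with
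$$\Delta_{a,b_\ell}=\{v\}\sd\{v_\ell\}.$$
By Theorem \ref{T: global}(d) we have $\Delta_{a,b_2b_3}=\{v_2,v_3\}$, so $H_{a,b_2b_3}\cong D$. Finally, $t$ and $t+1$ cannot both have positive valuation at $v_\ell$, so we may choose $e_\ell\in\{0,1\}$ with $v_\ell(t+e_\ell)\leq 0$. Since also $v(t+e_\ell)=v(t)<0$, both $v_\ell$ and $v$ are poles of $(t+e_\ell)/\ell$. Thus \eqref{E: main} holds.
\end{proof}

\begin{cor}
The set $K\setminus\calO_K$ is Diophantine in $K$; that is, Theorem \ref{T: park} holds.
\end{cor}

\begin{proof}
For $H=H_{a,b}$, the left side of \eqref{E: key} is a polynomial $E(a,b,t;\mathbf u)$ with rational coefficients, where $\mathbf u$ lists the nine free coordinates of $\alpha,\beta,\gamma$. Also, since $H_{a,b}$ is simple of dimension $4$, it is isomorphic to $D$ exactly when $D$ contains anticommuting elements with squares $a$ and $b$. So by Theorem \ref{T: main} and Proposition \ref{P: key}, we have $t\notin\calO_K$ if and only if the system
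\begin{gather*}
ab_2b_3z=1,\qquad x^2=a,\qquad y^2=b_2b_3,\qquad xy=-yx,\\
e_\ell^2=e_\ell,\qquad E\Bigl(a,b_\ell,\frac{t+e_\ell}{\ell};\mathbf u_\ell\Bigr)=0\qquad(\ell=2,3)
\end{gather*}
has a solution with $a,b_\ell,e_\ell,z\in K$, $\mathbf u_\ell\in K^9$ and $x,y\in D$. In coordinates on $D$, this is a finite system of polynomial equations over $K$. Choose $d\in\Z$ that is not a square in $K$. Two equations $g=h=0$ are then equivalent to the one equation $g^2-dh^2=0$, and repeating this reduces the system to a single equation $F=0$.
\end{proof}

\begin{remark}
The system above depends on $K$ only through the constants $r$ and $s$, and for a given $K$ these can be removed. Write $K=\Q(\theta)$, express $r$ and $s$ as polynomials in $\theta$ over $\Q$, and replace $\theta$ by a new unknown required to satisfy the minimal polynomial of $\theta$. Every root of that polynomial in $K$ is the image of $\theta$ under an automorphism of $K$. Automorphisms preserve $\calO_K$, so the new system defines the same set. After clearing denominators, we may therefore take $F$ to have coefficients in $\Z$.
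\end{remark}

\end{document}
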